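\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Pleijel's theorem for strongly degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add a remainder term to Courant's bound on the number of nodal domains. It yields Pleijel's theorem for Baouendi--Grushin operators of any order, on every open set with a regularly varying counting function, and for operators degenerating strongly at the boundary. Without regular variation the theorem can fail on a bounded connected set. This answers a question of Frank and Helffer.
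\end{abstract}
\maketitle

\section{\bf Introduction}

Let $n,m\ge1$, $d=n+m$ and $\alpha\ge0$. On an open set $\Omega\subset\R^n_x\times\R^m_y$ the Baouendi--Grushin operator
\[
A(\Omega):=-\Delta_x-|x|^{2\alpha}\Delta_y
\]
is defined by closing its quadratic form from $C_0^\infty(\Omega)$. When the spectrum is discrete, we write $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues and $N(\lambda)=N(\Omega,\lambda):=\#\{k:\lambda_k\le\lambda\}$. Our subject is $\nu_k$, the largest number of nodal domains of a real eigenfunction with eigenvalue $\lambda_k$.

For the Laplacian on a connected set, Courant's theorem says that $\nu_k\le k$. Pleijel \cite{Pl} and B\'erard and Meyer \cite{BM} showed that on bounded domains
\begin{equation}\label{pleijel}
\limsup_{k\to\infty}\frac{\nu_k}{k}\ \le\ \gamma_d:=\frac{1}{W_d\,F_d^{d/2}}\ <\ 1 .
\end{equation}
Here $W_d=(2\pi)^{-d}|\{|z|<1\}|$, and $F_d$ is the lowest Dirichlet eigenvalue of a ball of unit volume. Sub-Laplacians were studied in \cite{EL,FH1,Qiu}. Recently Frank and Helffer \cite{FH2} proved \eqref{pleijel} for $A(\Omega)$ on every open set with
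\begin{equation}\label{weak}
\int_\Omega|x|^{-\alpha m}\,dx\,dy<\infty ,
\end{equation}
and, under a similar condition, for operators degenerating at the boundary. For a bounded set meeting $\{x=0\}$, condition \eqref{weak} means $\alpha<n/m$. They left open whether the result survives without this restriction, and whether the constant $\gamma_d$ does. The difficulty is that for $\alpha>n/m$ a positive proportion of the eigenfunctions lives within a few wavelengths of $\{x=0\}$, where the Euclidean Faber--Krahn inequality is not available.

We answer both questions. Let $\alpha\ge n/m$.
\begin{itemize}
\item On general open sets nothing survives: there is a bounded connected $\Omega$ with $\limsup\nu_k/k=1$.
\item If $N$ is regularly varying, then $\limsup\nu_k/k<1$. This covers all bounded sets which meet $\{x=0\}$ and whose boundary meets it in a null set.
\item For these sets the constant $\gamma_d$ is valid at $\alpha=n/m$, but in general not for large $\alpha$.
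\end{itemize}

The strategy has a parallel in the work of Kova\v r\'{\i}k, Ruszkowski and Weidl \cite{KRW} on the Berezin inequality for the Heisenberg Laplacian. They keep the term which the classical proof discards, and bound it from below by the spectral mass of the free operator on a set where the Dirichlet eigenfunctions are small. The smallness comes from a weighted form identity and Hardy's inequality, following Davies \cite{Da}. We use the same identity to improve Courant's bound, see Proposition \ref{prop}. The set is now a union of almost Euclidean cubes, $J$ wavelengths wide. These carry a fraction of the spectrum which is only polynomially small in $J$, while the nodal domains which do not belong to them are exponentially small there. No Faber--Krahn inequality near the degeneracy is needed.

\section{\bf Notation and main results}

We treat both models of \cite{FH2} together. Let $d\ge2$ and let $\Omega\subset O\subset\R^d$ be non-empty open sets. The operator $A(\Omega)$ in $L^2(\Omega,\varrho\,dz)$, whose norm is $\|\cdot\|$, is given by the closure of
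\[
q[u]:=\int\nabla u\cdot\ma\nabla u\ \varrho\,dz,\qquad u\in C_0^\infty(\Omega),
\]
in one of the following cases.
\begin{itemize}
\item[(G)] $O=\R^n\times\R^m$, $\ma=\operatorname{diag}(1_n,|x|^{2\alpha}1_m)$, $\varrho=1$, and $\Omega$ is arbitrary.
\item[(B)] $O=\Omega$ is bounded with $C^1$ boundary, $\ma=d_\Omega^\kappa\,\mathbf b$ and $\varrho=d_\Omega^{\sigma-\kappa}\,b$. Here $d_\Omega=\dist(\cdot,\partial\Omega)$, $0\le\kappa<2$, $\sigma<1$, and the symmetric matrix $\mathbf b$ and the function $b$ are continuous and positive on $\overline\Omega$.
\end{itemize}
The Weyl measure is $w:=(\det\ma)^{-1/2}dz$. The results of \cite{FH2} require $w(\Omega)<\infty$, which in case (B) means $\kappa<2/d$.

All functions are real and are extended by zero. Eigenfunctions are continuous in $\Omega$, and the restriction of an eigenfunction to a nodal domain belongs to the form domain; see \cite{FL}, \cite[Thm.~2.2]{FH1} and \cite{FH2}.

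\subsubsection*{\bf Hardy inequality}
On a bounded Lipschitz domain one has $\int d_\Omega^{\sigma-2}u^2\le C\int d_\Omega^\sigma|\nabla u|^2$ for $\sigma<1$ and $u\in C_0^\infty(\Omega)$, see \cite{Ne}. Thus
\begin{equation}\label{hardy}
\int Vu^2\varrho\,dz\le q[u]
\end{equation}
holds in case (B) with $V=c\,d_\Omega^{\kappa-2}$ and some $c>0$. In case (G) we put $V=0$.

\begin{assumption}\label{ass}
The spectrum of $A(\Omega)$ is discrete, and there is $p\in\R$ such that $N(s\lambda)/N(\lambda)\to s^p$ as $\lambda\to\infty$, for every $s>0$.
\end{assumption}

\begin{thm}\label{main}
Let Assumption \ref{ass} hold. Then $p\ge d/2$, and for $0<\eps<(1-\gamma_d)/4$ there is $D\ge1$ such that
\begin{equation}\label{main-eq}
\limsup_{k\to\infty}\frac{\nu_k}{k}\ \le\ (1+2^{-J})^p-\frac{1-\gamma_d-4\eps}{(DJ)^{2p-d}}
\end{equation}
for all integers $J\ge3$. In particular $\limsup\nu_k/k<1$, and \eqref{pleijel} holds if $p=d/2$. In case {\rm(G)} the constant $D$ depends only on $\eps,n,m,\alpha$.
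\end{thm}

\begin{remark}
If $w(\Omega)<\infty$, then Weyl's law holds with $p=d/2$, see \cite{FH2}, and we recover the bound of that paper.
\end{remark}

\begin{remark}
For $\alpha=0$ we obtain Pleijel's theorem for the Laplacian on sets of infinite measure. For example, by \cite{Si} the planar set $\{|x|^\theta|y|<1\}$ has $N(\lambda)\sim\pi^{-1}\lambda\log\lambda$ if $\theta=1$, and $N(\lambda)\sim c_\theta\lambda^{(1+\theta)/2}$ if $\theta>1$.
\end{remark}

\begin{corollary}\label{cor}
Assumption \ref{ass} holds in the following situations.
\begin{itemize}
\item[(i)] Case {\rm(G)} with $\alpha\ge n/m$, if $\Omega$ is bounded and meets $\{x=0\}$, and $\partial\Omega\cap\{x=0\}$ has $m$-dimensional measure zero. Here $p=m(1+\alpha)/2$.
\item[(ii)] Case {\rm(B)} with $2/d\le\kappa<2$. Here $p=(d-1)/(2-\kappa)$.
\end{itemize}
Hence $\limsup\nu_k/k<1$, in {\rm(i)} with a bound independent of $\Omega$. At the critical exponents $\alpha=n/m$ and $\kappa=2/d$ inequality \eqref{pleijel} holds.
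\end{corollary}

Neither the assumption nor the loss in the constant can be avoided.

\begin{thm}\label{neg}
Consider case {\rm(G)}.
\begin{itemize}
\item[(i)] If $m=1$ and $\Omega=\{|x|<1\}\times(0,\pi)$, then $\limsup_k\nu_k/k\to1$ as $\alpha\to\infty$.
\item[(ii)] For all $n,m\ge1$ and $\alpha\ge n/m$ there is a bounded connected open set $\Omega$ with $\limsup_k\nu_k/k=1$.
\end{itemize}
\end{thm}

\begin{remark}
Together with \cite{FH2}, part (ii) shows that Pleijel's theorem holds on all bounded domains if and only if $\alpha<n/m$. It fails already for $-\partial_x^2-x^2\partial_y^2$. We do not determine the best constant in Corollary \ref{cor}.
\end{remark}

\section{\bf Preliminaries}

\subsection{\bf Almost Euclidean cubes}
Let $I=(0,1)^d$, and let $\Theta\ge1$ be a constant, to be fixed in Lemma \ref{cells}. Consider an invertible affine map $\Phi$ such that $Q=\Phi(I)$ has its closure in $O$, and put $\ma^\Phi=(D\Phi)^{-1}(\ma\circ\Phi)(D\Phi)^{-T}$. We call $Q$ a \emph{$\delta$-good cube of size $t$} if there are constants $\varrho_0>0$ and $\Theta^{-1}\le\ma_0\le\Theta$, and a function $f\in C_0^\infty(\Omega)$, such that
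\begin{gather}
(1-\delta)\ma_0\le t^2\ma^\Phi\le\ma_0,\qquad(1-\delta)\varrho_0\le\varrho\circ\Phi\le\varrho_0\quad\text{on }I,\label{flat}\\
\|f\circ\Phi-1\|_{H^1(I)}\le\delta .\label{filled}
\end{gather}
Such a cube need not be contained in $\Omega$. By \eqref{flat},
\begin{equation}\label{vol}
w(Q)=(1+O(\delta))\,t^d(\det\ma_0)^{-1/2}.
\end{equation}
We write $q_Q$ and $\|\cdot\|_Q$ for the form and the norm with integration restricted to $Q$, and $\mathcal N_Q:=W_d\,w(Q)\lambda^{d/2}$.

\begin{lemma}\label{cube}
For every $\eps\in(0,1)$ there are $\tau\in(0,1/8)$ and $R\ge(\Theta\tau^{-3})^{1/2}$ with the following property. Put $\delta=\tau/2$, and let $Q$ be a $\delta$-good cube of size $t\ge R\lambda^{-1/2}$.
\begin{itemize}
\item[(a)] The form domain has a subspace of dimension at least $(1-\eps)\mathcal N_Q$ whose elements are supported in $Q^-:=\Phi([\tau,1-\tau]^d)$ and satisfy $q[v]\le\lambda\|v\|^2$.
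\item[(b)] There are at most $(\gamma_d+\eps)\mathcal N_Q$ non-zero functions $v\in H_0^1(Q)$ with disjoint sets $\{v\ne0\}$ and $q[v]\le(1+\tau)\lambda\|v\|^2$.
\item[(c)] We have $q_Q[v]\ge(1+\tau)\lambda\|v\|_Q^2$ on a subspace of $H^1(Q)$ of codimension at most $(1+\eps)\mathcal N_Q$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on $I$ with Lebesgue measure and put $\Lambda=\lambda t^2\ge R^2$. Constants depend only on $d$ and $\Theta$. First $\tau$ is chosen small, then $R$ large.

(a) Let $E$ be the space of real trigonometric polynomials whose frequencies $\xi\in2\pi\mathbb Z^d$ satisfy $\xi\cdot\ma_0\xi\le(1-\tau^{1/8})\Lambda$. By \eqref{vol}, $\dim E\ge(1-\eps/2)\mathcal N_Q$. Let $0\le\psi\le1$ be supported in $[\tau,1-\tau]^d$ and equal to one on $[2\tau,1-2\tau]^d$, with $|\nabla\psi|\le1/\tau$. Put $\chi=\psi\min\{1,(f\circ\Phi)_+\}$. Then $\int(1-\chi)^2\le C\tau$ and $\int|\nabla\chi|^2\le C\tau^{-2}\le C\tau\Lambda$. Evaluating on sines and cosines, we see that the form
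\[
e\mapsto\int_I|(1-\chi)e|^2+\Lambda^{-1}|\nabla((1-\chi)e)|^2
\]
has trace at most $C\tau\dim E$ on $E$. So it is bounded by $\tau^{1/2}\|e\|_2^2$ on a subspace of codimension at most $C\tau^{1/2}\dim E$. On this subspace
\[
\|\chi e\|_2\ge(1-\tau^{1/4})\|e\|_2,\qquad
\|\ma_0^{1/2}\nabla(\chi e)\|_2\le\Lambda^{1/2}\big(1-\tfrac12\tau^{1/8}+C\tau^{1/4}\big)\|e\|_2 .
\]
The functions $(\chi e)\circ\Phi^{-1}$ are Lipschitz with compact support in $\Omega$, and \eqref{flat} gives the claim.

(b) The Faber--Krahn inequality states that $\int|\nabla v|^2\ge F_d|\{v\ne0\}|^{-2/d}\int v^2$. After a linear change of variables it gives $w(\{v\ne0\})\ge(1-C\tau)(F_d/\lambda)^{d/2}$. Now sum over the functions.

(c) This is Weyl's law for the Neumann problem on $I$ with the constant matrix $\ma_0$. It is uniform in $\ma_0$, by compactness and by monotonicity in $\ma_0$.
\end{proof}

From now on $\tau,\delta,R$ are the numbers associated with $\eps$ by this lemma.

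\subsection{\bf Courant's bound with a remainder}
The next estimate is the core of the paper. It does not use regular variation.

\begin{prop}\label{prop}
Let $J\ge3$ be an integer and let $u$ be an eigenfunction with eigenvalue $\lambda$. Let $\mathcal Q$ be a finite family of disjoint $\delta$-good cubes of sizes at least $RJ\lambda^{-1/2}$. Then the number of nodal domains of $u$ is at most
\[
N\big((1+2^{-J})\lambda\big)-(1-\gamma_d-2\eps)\sum_{Q\in\mathcal Q}\mathcal N_Q .
\]
\end{prop}

Sorting nodal domains by the location of their mass is an idea of L\'ena \cite{Le}. The exponential decay below is of Agmon type \cite{Ag}.

\begin{proof}
Let $v$ be the normalized restriction of $u$ to a nodal domain. Let $\varphi$ be Lipschitz and constant outside a compact subset of $O$. Testing the eigenvalue equation with $\varphi^2v$ gives the identity used in \cite{Da,KRW},
\begin{equation}\label{identity}
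q[\varphi v]=\lambda\|\varphi v\|^2+\int(\nabla\varphi\cdot\ma\nabla\varphi)\,v^2\varrho\,dz .
\end{equation}
Define $g=1$ outside the cubes, and $g(\Phi(z))=(1-\dist(z,\partial I)/\tau)_+$ on each of them. Then $g=0$ on the sets $Q^-$, and by \eqref{flat}
\[
\nabla g\cdot\ma\nabla g\le\frac{\Theta\lambda}{\tau^2R^2J^2}\le\frac{\tau\lambda}{J^2}.
\]
Put $\mu_j=\int_{\{g\le j/J\}}v^2\varrho\,dz$. We call the nodal domain \emph{inner} if $0<\mu_{j+1}\le2\mu_j$ for some $1\le j\le J-2$, and \emph{outer} otherwise.

For an inner domain take $\varphi=\min\{1,(j+1-Jg)_+\}$, which has compact support in the union of the cubes. The last term of \eqref{identity} is at most
\[
\tau\lambda(\mu_{j+1}-\mu_j)\le\tau\lambda\mu_j\le\tau\lambda\|\varphi v\|^2 .
\]
So the restriction of $\varphi v$ to at least one cube is non-zero and has Rayleigh quotient at most $(1+\tau)\lambda$. By Lemma \ref{cube}(b), the number of inner domains satisfies
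\begin{equation}\label{inner}
\nu_{\rm in}\le(\gamma_d+\eps)\sum\mathcal N_Q .
\end{equation}

For an outer domain $\mu_j\le\mu_{j+1}/2$ for all $1\le j\le J-2$, so that $\mu_1\le2^{2-J}$. Take $\varphi=\min\{1,Jg\}$. Then $\|\varphi v\|^2\ge1-\mu_1\ge1/2$, and since $\tau<1/8$,
\[
q[\varphi v]\le\lambda\|\varphi v\|^2+\tau\lambda\mu_1\le(1+2^{-J})\lambda\|\varphi v\|^2 .
\]
These functions live on different nodal domains and vanish on all $Q^-$. They are therefore orthogonal, in $L^2$ and for $q$, to each other and to the spaces of Lemma \ref{cube}(a). The min-max principle yields
\[
\nu_{\rm out}+(1-\eps)\sum\mathcal N_Q\le N\big((1+2^{-J})\lambda\big).
\]
Adding \eqref{inner} completes the proof.
\end{proof}

\subsection{\bf Cells}
To find good cubes we show that there is one wherever a function can have low energy. The argument is in the spirit of Rozenblum's estimates for unbounded domains \cite{Ro}. A \emph{dyadic number} is an element of $\{1,\frac12,\frac14,\dots\}$.

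\begin{lemma}\label{cells}
There are $\Theta\ge1$ and, for dyadic $t$, nested partitions of $O$ (up to null sets) into boxes, called $t$-cells, with the following property. For every $\delta\in(0,\frac12)$ there are $\theta\in(0,1)$ and a dyadic $\beta$ such that, for every $t$-cell $Q$, the inequality
\begin{equation}\label{local}
q_Q[u]+\delta\int_QVu^2\varrho\,dz\ge\theta t^{-2}\|u\|_Q^2
\end{equation}
holds on a subspace of $C_0^\infty(\Omega)$ of codimension at most one. It holds on all of $C_0^\infty(\Omega)$ unless $Q$ contains a $\beta t$-cell which is a $\delta$-good cube of size $\beta t$.
\end{lemma}

\begin{proof}
\emph{Case} (G). Let $X\subset\R^n$ be a dyadic cube of side $t$, and $r_X=\sup_X|x|\ge t$. The $t$-cells are the sets $X\times Y$, where $Y\subset\R^m$ is a dyadic cube with side $l_X\in[tr_X^\alpha,2tr_X^\alpha)$. They are nested. For the natural map $\Phi$ we have
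\[
t^2\ma^\Phi=\operatorname{diag}\big(1_n,(t|x|^\alpha/l_X)^2\,1_m\big).
\]
We take $\Theta=4$. Let $X^*$ be the dyadic child of $X$ farthest from the origin, so that $|x|\ge r_X/2$ on $X^*$. Then $t^2\ma^\Phi\ge4^{-\alpha-1}$ on $I^*=\Phi^{-1}(X^*\times Y)$.

We identify $u$ with $u\circ\Phi$ and denote by $\bar u$ its mean over $I^*$. Poincar\'e's inequality on $I^*$, followed by Poincar\'e's inequality in $x$ for fixed $y$, gives
\begin{equation}\label{poincare}
\|u-\bar u\|_{L^2(I)}^2+\|\nabla u\|_{L^2(I^*)}^2\le C_0\int_I\nabla u\cdot t^2\ma^\Phi\nabla u
\end{equation}
with $C_0=C_0(n,m,\alpha)$. Let $\theta\le1/(4C_0)$. Then \eqref{local} holds whenever $\bar u=0$.

Suppose that \eqref{local} fails for some $f$. By \eqref{poincare}, $\|f-\bar f\|_{L^2(I)}<\frac12\|f\|_{L^2(I)}$. We may thus normalize $\bar f=1$, and obtain $\|f\|_{L^2(I)}\le2$ and $\|f-1\|^2_{H^1(I^*)}\le4C_0\theta$. Take any $\beta t$-cell in $X^*\times Y$. On it $|x|$ varies by a factor $1+O(\beta)$, so \eqref{flat} holds for small $\beta$. Its sides are at least $c\beta$ times those of $Q$, so the square of the norm in \eqref{filled} is at most $C\beta^{-d}\theta$. It remains to decrease $\theta$.

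\emph{Case} (B). Decompose $\Omega$ into dyadic Whitney cubes. On such a cube, of side $\ell$, we have $d_\Omega\asymp\ell$. If $t\ell^{\kappa/2}\ge\ell$, the whole cube is a $t$-cell. On it $V\ge c\,\ell^{\kappa-2}\ge c\,t^{-2}$, so \eqref{local} holds for all $u$ if $\theta\le c\delta$.

Otherwise the $t$-cells are its dyadic subcubes with side in $(\frac12t\ell^{\kappa/2},t\ell^{\kappa/2}]$. On these $t^2\ma^\Phi\asymp1$, which fixes $\Theta$, and $\varrho$ is comparable to a constant. Poincar\'e's inequality gives \eqref{local} for functions of mean zero. Their $\beta t$-subcells have side at most $\beta\ell$, so they satisfy \eqref{flat} for small $\beta$, by uniform continuity of $\mathbf b$ and $b$. Condition \eqref{filled} is trivial, because the cells are relatively compact in $\Omega$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

An $s$-cell is called \emph{good} if it is a $\delta$-good cube of size $s$. For $t>0$ let $\V(t)$ be the $w$-measure of the union of all good cells of size at least $t$. Since the cells are nested, this set is the disjoint union of the maximal ones. The function $\V$ is non-increasing. We put
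\[
L(\lambda):=\frac{N(\lambda)}{W_d\,\lambda^{d/2}} .
\]

\subsection{The counting function}

\begin{lemma}\label{count}
The spectrum is discrete if and only if $\V(t)<\infty$ for all $t>0$. There is $K>1$ such that in this case, for $0<h\le1$,
\begin{equation}\label{twosided}
(1-\eps)\V(Kh)\le L(h^{-2})\le(1+\eps)\V(Kh)+K\big(\V(h/K)-\V(Kh)\big).
\end{equation}
In case {\rm(G)} the constant $K$ does not depend on $\Omega$.
\end{lemma}

\begin{proof}
Let $\lambda=h^{-2}$ and $K\ge R$. The lower bound follows from Lemma \ref{cube}(a), and it shows that $\V$ is finite if the spectrum is discrete.

Now let $\V$ be finite, and choose a dyadic $s$ with $2\lambda\le\theta s^{-2}<8\lambda$. Then $s\le h$. Partition $O$ into the maximal good cells of size at least $Kh$ and the remaining $s$-cells. On each cell of the first kind we impose the linear conditions of Lemma \ref{cube}(c). On each cell of the second kind which contains a good $\beta s$-cell we impose the condition of Lemma \ref{cells}. By \eqref{vol}, the number of the latter cells is at most
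\[
C(\beta s)^{-d}\big(\V(\beta s)-\V(Kh)\big)\le KW_d\lambda^{d/2}\big(\V(h/K)-\V(Kh)\big),
\]
provided that $K$ is large in terms of $\beta$ and $\theta$. If $u\in C_0^\infty(\Omega)$ satisfies all these conditions, summation over the cells and \eqref{hardy} give $(1+\delta)q[u]\ge(1+\tau)\lambda\|u\|^2$. Since $\delta<\tau$, the min-max principle yields discreteness and the upper bound.
\end{proof}

\subsection{The remainder term}
Since $\Omega$ contains a good cell, $L$ is bounded away from zero at infinity. Together with Assumption \ref{ass} this forces $p\ge d/2$.

Fix an integer $P\ge K/\eps$. For large $\lambda$ put $t=RJ\lambda^{-1/2}$ and $h_i=K^{2i-1}t$, $1\le i\le P$. The differences $\V(h_i/K)-\V(Kh_i)$ add up to at most $\V(t)$, so one of them is at most $\V(t)/P$. For this $i$, inequality \eqref{twosided} gives
\[
L(h_i^{-2})\le(1+2\eps)\V(t).
\]
Let $D=K^{2P}R$, so that $h_i\lambda^{1/2}\le DJ$. By Assumption \ref{ass},
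\[
\liminf_{\lambda\to\infty}\frac{\V(RJ\lambda^{-1/2})}{L(\lambda)}\ge\frac{(DJ)^{d-2p}}{1+2\eps}.
\]
We apply Proposition \ref{prop} to the maximal good cells of size at least $t$. There are finitely many of them by \eqref{vol}. We obtain
\[
\limsup_{k\to\infty}\frac{\nu_k}{N(\lambda_k)}\le(1+2^{-J})^p-\frac{1-\gamma_d-2\eps}{1+2\eps}\,(DJ)^{d-2p}.
\]
For $s<1$ we have $N(s\lambda_k)<k\le N(\lambda_k)$, hence $k/N(\lambda_k)\to1$. This proves \eqref{main-eq}.

The right side of \eqref{main-eq} is less than one for large $J$, because $2^{-J}$ decays faster than any power of $J$. If $p=d/2$, we let $J\to\infty$ and then $\eps\to0$. \qed

\section{\bf Proof of Corollary \ref{cor}}

Asymptotic formulas of the kind needed here are classical, see \cite{VS} and the references in \cite{FH2}. We derive them under our hypotheses. In case (G) let $\omega=\{y:(0,y)\in\Omega\}$. We choose bounded open sets $\omega^-\Subset\omega$ and $\omega^+\supset\{y:(0,y)\in\overline\Omega\}$ with measures as close to $|\omega|$ as we wish.

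\subsection{The critical exponents}\label{crit}
Suppose that $F(st)\sim F(t)$ as $t\to0$ for all $s>0$, and that $\V(t)\sim F(t)$ for every $\eps$. Then \eqref{twosided} gives $L(h^{-2})\sim F(h)$, so Assumption \ref{ass} holds with $p=d/2$.

In case (G) with $\alpha=n/m$ we have $w=|x|^{-n}dx\,dy$, and we take $F(t)=|\mathbb S^{n-1}|\,|\omega|\log(1/t)$. To check this, fix a small $r>0$. A good cell $X\times Y$ meets $\Omega$ by \eqref{filled}, and $|x|\ge cr_X$ on it by \eqref{flat}. So, up to a set of bounded $w$-measure, the good cells of size at least $t$ lie in $\{ct<|x|<r\}\times\omega^+$. Conversely, for small $t$ every $s$-cell with $t\le s<2t$ which meets $\{Ct<|x|<r\}\times\omega^-$ is good.

In case (B), for any $\kappa$ and small $t$, the construction of the cells shows that the set defining $\V(t)$ lies between $\{d_\Omega>Ct^{2/(2-\kappa)}\}$ and $\{d_\Omega>ct^{2/(2-\kappa)}\}$. Moreover $w\asymp d_\Omega^{-\kappa d/2}dz$ and $|\{d_\Omega<r\}|\asymp r$ for small $r$. If $\kappa=2/d$, the function $F(t)=w(\{d_\Omega>t^{2/(2-\kappa)}\})$ tends to infinity and satisfies $F(t/2)-F(t)=O(1)$, which suffices. If $\kappa>2/d$, the same inclusion and \eqref{twosided} give $N(\lambda)=O(\lambda^p)$ with $p=(d-1)/(2-\kappa)$.

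\subsection{The supercritical exponents}
Now $p>d/2$. If $\sum\chi_i^2=1$ is a finite smooth partition of unity subordinate to open sets $U_i$, with $\nabla\chi_i\cdot\ma\nabla\chi_i$ bounded, the IMS localization formula gives
\begin{equation}\label{ims}
N(\Omega,\lambda)\le\sum_iN(\Omega\cap U_i,\lambda+C).
\end{equation}
The coefficients are not changed when passing to $\Omega\cap U_i$.

\emph{Case} (G). By \eqref{flat} and \eqref{filled}, $\V(t)\le Cw(\Omega)$. Hence $N(\Omega',\lambda)=O(\lambda^{d/2})$ for every open set $\Omega'$ of finite $w$-measure.

As in \cite{KRW}, we separate off the variable in which the operator is translation invariant. Let $e_j$ be the eigenvalues of $-\Delta+|x|^{2\alpha}$ in $L^2(\R^n)$. Those of $-\Delta+\eta|x|^{2\alpha}$ are $e_j\eta^{1/(1+\alpha)}$. Since $\#\{e_j\le E\}=O(E^{n(1+\alpha)/2\alpha})$ and $\alpha>n/m$, the sum $\zeta=\sum_je_j^{-p}$ is finite. Let $N_\pm$ be the counting function of the Dirichlet Laplacian on $\omega^\pm$. Weyl's law and dominated convergence give
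\[
N(\R^n\times\omega^\pm,\lambda)=\sum_jN_\pm\big((\lambda/e_j)^{1+\alpha}\big)\sim W_m|\omega^\pm|\,\zeta\,\lambda^p .
\]
For small $r$ we have $\R^n\times\omega^-\subset\Omega\subset\R^n\times\omega^+$ within $\{|x|<2r\}$. The parts of these sets in $\{|x|>r\}$ have finite $w$-measure. Applying \eqref{ims} to $\R^n\times\omega^-$ and to $\Omega$, we find
\begin{equation}\label{weyl}
N(\Omega,\lambda)\sim W_m|\omega|\,\zeta\,\lambda^p .
\end{equation}

\emph{Case} (B). For open $U\subset\R^d$ let $n_+(U)$ and $n_-(U)$ be the upper and lower limits of $\lambda^{-p}N(\Omega\cap U,\lambda)$. They are finite by Section \ref{crit}, and $n_-$ is superadditive. Relatively compact subsets of $\Omega$ contribute $O(\lambda^{d/2})$, so \eqref{ims} gives $n_+(\R^d)\le\sum n_+(U_i)$ for every finite open cover of $\partial\Omega$.

Given $\xi\in\partial\Omega$, take orthonormal coordinates centred at $\xi$ in which the tangent half-space is $\{z_d>0\}$, and put $U_r(\xi)=(-r,r)^d$. Consider the model problem on $U_r(\xi)\cap\{z_d>0\}$, with $d_\Omega$ replaced by $z_d$ and $\mathbf b,b$ frozen at $\xi$. Let $G(r)$ be its counting function at $\lambda=1$. By scaling, its counting function at $\lambda$ is $G(r\lambda^{1/(2-\kappa)})$. By translation invariance, $G(r')\ge\lfloor r'/r\rfloor^{d-1}G(r)$. Hence $r^{1-d}G(r)$ tends to its supremum $c(\xi)>0$ as $r\to\infty$.

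Straightening the boundary changes the form, the norm and the side of the cube by factors $1+o(1)$ as $r\to0$, uniformly in $\xi$. Therefore
\[
n_\pm(U_r(\xi))=(1+o(1))\,c(\xi)\,r^{d-1}.
\]
In particular $c(\xi)$ is finite, and it is bounded because all model problems are comparable. By Vitali's theorem, finitely many disjoint small cubes $U_r(\xi)$ cover $\partial\Omega$ up to a compact set of area at most $\eta$. This set is covered by finitely many cubes with $\sum r^{d-1}\le C\eta$. Thus $n_+(\R^d)\le(1+\eta)n_-(\R^d)+C\eta$ for every $\eta>0$, and $\lambda^{-p}N(\lambda)$ has a positive limit. \qed

\section{\bf Proof of Theorem \ref{neg}}

\subsection{The cylinder}
Let $m=1$, $\alpha>n$ and $p=(1+\alpha)/2$. Let $\phi_l$ be the Dirichlet ground state of $-\Delta+l^2|x|^{2\alpha}$ in the unit ball. The eigenfunction $\phi_l(x)\sin ly$ has $l$ nodal domains, and by scaling its eigenvalue is $(1+o(1))e_1l^{1/p}$ as $l\to\infty$. Since $W_1|\omega|=1$, formula \eqref{weyl} and Corollary \ref{cor} give
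\[
1>\limsup_{k\to\infty}\frac{\nu_k}k\ge\Big(\sum_{j\ge1}(e_1/e_j)^p\Big)^{-1}.
\]
As $\alpha\to\infty$, the $e_j$ converge to the Dirichlet eigenvalues of the unit ball, the first of which is simple. Comparison with the harmonic oscillator, using $|x|^{2\alpha}\ge|x|^2-1$, gives $e_j\ge cj^{1/n}-1$. So $e_1/e_j\le\min\{1-c,Cj^{-1/n}\}$ for $j\ge2$, uniformly in large $\alpha$. The sum therefore tends to one, which proves (i).

\subsection{Chains of ellipsoids}
Part (ii) uses the classical device of joining sets by thin passages. Everything takes place in $\{x_1>0\}$, where the operator is elliptic with analytic coefficients. We write $\Gamma^r$ for the open $r$-neighbourhood of $\Gamma$.

\begin{lemma}\label{tube}
Let $G\Subset\{x_1>0\}$ be open, and let $\Gamma\subset\{x_1>0\}$ be a compact piecewise smooth arc with $\Gamma\cap\overline G$ finite. As $r\to0$, the eigenvalues of $A(G\cup\Gamma^r)$ converge to those of $A(G)$. Along subsequences, orthonormal eigenfunctions converge in $L^2$ to orthonormal eigenfunctions. The same holds if the sets are moved by a smooth flow $\Psi_{s}$ with $s=s(r)$ convergent.
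\end{lemma}

\begin{proof}
The flow can be absorbed in the coefficients. By Rellich's theorem and the min-max principle it suffices to show that every $v\in\bigcap_rH_0^1(G\cup\Gamma^r)$ lies in $H_0^1(G)$. By truncation we may assume that $v$ is bounded. It vanishes almost everywhere outside $G$. If $\chi$ is smooth and vanishes near $\Gamma\cap\overline G$, then $\Gamma^r\cap\operatorname{supp}\chi$ has positive distance from $G$ for small $r$, so $\chi v\in H_0^1(G)$. Points have zero capacity for $d\ge2$, so such functions approximate $v$.
\end{proof}

Let $E_1,\dots,E_M$ be ellipsoids with disjoint closures and the same first eigenvalue $\Lambda$. Let a smooth simple arc pass through them in this order, meeting each $\overline E_i$ exactly in one axis. Denote by $S_i$ the central cross-section of $E_i$ orthogonal to this axis, and by $\Gamma_i$ the part of the arc between $E_i$ and $E_{i+1}$.

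For each $i$ choose a small ball centred on $\partial E_i$, away from the arc, the sections, the other ellipsoids and the other balls. Let $\Psi_s$ be the flow of a vector field supported in this ball and pointing out of $E_i$. The first eigenvalue of $\Psi_sE_i$ is continuous and strictly decreasing near $s=0$.

A \emph{chain of length $l$} is a union of sets $\Psi_{s_i}E_i$, $i\le l$, and tubes $\Gamma_i^{r_i}$, $i<l$. Each tube is taken so thin that its closure avoids the sections, the balls, the non-adjacent ellipsoids, and all other tubes and connecting arcs. Each $S_i$ then separates the chain. We say that $u$ \emph{alternates} if its \emph{margin}
\[
\min_{i\le l}\ \inf_{z\in S_i}\frac{(-1)^iu(z)}{\dist(z,\partial E_i)}
\]
is positive. In this case $S_1,\dots,S_l$ lie in distinct nodal domains. By elliptic regularity, the convergence in Lemma \ref{tube} holds in $C^1$ up to the boundary near each $\overline S_i$. So margins converge as well.

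\begin{lemma}\label{chain}
For every $\eta>0$ and $l\le M$ there is a chain $H$ of length $l$ whose first $l$ eigenvalues lie in $(\Lambda-\eta,\Lambda+\eta)$, and whose $l$-th eigenvalue is simple with an alternating eigenfunction.
\end{lemma}

\begin{proof}
We may assume that the first eigenvalue of each $\Psi_sE_i$ takes all values in $[\Lambda-\eta,\Lambda+\eta]$ for $s$ near zero. For $l=1$ take $H=E_1$ and use Hopf's lemma.

Let $H$ be a chain of length $l<M$ as in the statement, with $l$-th eigenvalue $\lambda$ and normalized alternating eigenfunction $u$. Let $\phi_s>0$ be the normalized ground state of $\Psi_sE_{l+1}$, with eigenvalue $\lambda(s)$. Choose $s_-<s_+$ with $\lambda(s_+)<\lambda<\lambda(s_-)$. If $[s_-,s_+]$ is short enough, then on it $\lambda$ and $\lambda(s)$ lie in $(\Lambda-\eta,\Lambda+\eta)$. They are the eigenvalues number $l$ and $l+1$ of $H\cup\Psi_sE_{l+1}$, in some order, and are separated from all the others.

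Put $H_{s,r}=\Psi_s(H\cup\Gamma_l^r\cup E_{l+1})$. By Lemma \ref{tube}, the span of its eigenfunctions number $l$ and $l+1$ tends to the span of $u$ and $\phi_s$ as $r\to0$, uniformly in $s$. We claim that for some $s=s(r)$ there are eigenfunctions in this span at distance $o(1)$ from each of $(u\pm\phi_s)/\sqrt2$.

This is clear if the two eigenvalues coincide for some $s$. Otherwise the $l$-th eigenfunction depends continuously on $s$. It is close to $\pm u$ at $s_-$ and to $\pm\phi_s$ at $s_+$. For some $s$ its scalar products with $u$ and $\phi_s$ thus have the same modulus, and the claim follows by orthogonality.

By Hopf's lemma one of the functions $u\pm\phi_s$ alternates. For small $r$ so does the corresponding eigenfunction of $H_{s,r}$, which then has at least $l+1$ nodal domains. Courant's theorem on the connected set $H_{s,r}$ shows that its eigenvalue is larger than the $l$-th one. It is therefore the $(l+1)$-st, and it is simple.
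\end{proof}

\subsection{The domain}
Let $\alpha\ge n/m$. We construct numbers $\frac12=a_1>a_2>\dots>0$ and increasing connected sets $G_j\Subset(0,1)^d\cap\{x_1>a_{j+1}\}$. The set $G_j$ consists of chains $H_1,\dots,H_j$, of lengths $M_1,\dots,M_j$, joined end to end by tubes. It will have the following property, with numbers $k_i\le(1+1/i)M_i$ and $c_i>0$ independent of $j$:
\begin{itemize}
\item[$(*)$] for each $i\le j$, the $k_i$-th eigenvalue of $G_j$ is simple, and it has a normalized eigenfunction whose margin on $H_i$ exceeds $c_i$.
\end{itemize}

Start with $G_0=\emptyset$, and suppose that $G_{j-1}$ and $a_j$ are given. There is $C_j\ge1$ with $N(G_{j-1},\lambda)\le C_j\lambda^{d/2}$. Consider the slab
\[
O_j=(0,1)^d\cap\{a_{j+1}<x_1<a_j\}.
\]
Let $T$ be a large constant. For large $\Lambda$ take a dyadic $t\in[T\Lambda^{-1/2},2T\Lambda^{-1/2})$. Every $t$-cell in $O_j$ then compactly contains a concentric ellipsoid with first eigenvalue exactly $\Lambda$. By \eqref{vol}, the number $M_j$ of these cells is at least $c\,w(O_j)\Lambda^{d/2}$, with $c$ independent of $j$ and $a_{j+1}$.

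Since $\alpha m\ge n$, we have $w(O_j)\to\infty$ as $a_{j+1}\to0$. We fix $a_{j+1}$ so that $c\,w(O_j)\ge jC_j$. Then we fix a large $\Lambda$ which is not an eigenvalue of $G_{j-1}$ and exceeds all eigenvalues occurring in $(*)$ for $G_{j-1}$.

Thread the ellipsoids on a smooth simple arc which runs inside $O_j$ from $(a_j,\frac12,\dots,\frac12)$ to $(a_{j+1},\frac12,\dots,\frac12)$. Let $H_j\Subset O_j$ be a chain of length $M_j$ given by Lemma \ref{chain}, with $\eta$ smaller than the distance from $\Lambda$ to the spectrum of $G_{j-1}$. The disjoint union $G_{j-1}\cup H_j$ satisfies $(*)$ with some $c_j>0$ and
\[
k_j=M_j+N(G_{j-1},\Lambda)\le(1+1/j)M_j .
\]
For $j\ge2$, join the last ellipsoid of $H_{j-1}$ to the first one of $H_j$ by a tube along the two arcs. By Lemma \ref{tube}, property $(*)$ persists if the tube is thin enough. This defines $G_j$.

The set $\Omega=\bigcup_jG_j$ is bounded, open and connected. Its spectrum is discrete by Lemma \ref{count}, and by the min-max principle its eigenvalues are the limits of those of $G_j$. For fixed $i$, a subsequence of the eigenfunctions in $(*)$ converges, in $L^2$ and locally uniformly, to an eigenfunction of $A(\Omega)$ with eigenvalue $\lambda_{k_i}$. Its margin on $H_i$ is at least $c_i$, and the sections of $H_i$ still separate $\Omega$. Hence
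\[
\frac{\nu_{k_i}}{k_i}\ge\frac{M_i}{k_i}\ge\frac{i}{i+1},
\]
where $k_i\ge M_i\to\infty$. On the other hand $\nu_k\le k$ by Courant's theorem, since unique continuation holds in $\Omega$. This proves (ii). \qed

\end{document}
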